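# Optimal Bayesian priors and the information content of lattice QCD correlators

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much can any Bayesian analysis learn about a positive spectral function from $M$ Euclidean time slices with errors of size $\sigma$? I determine this amount for the thermal and the NRQCD kernel, including the leading constant, throughout the range $\log(1/\sigma)\gg\log M$. It is given by an explicit scaling function built from elliptic integrals. I then construct a positive prior, free of frequency grid and default model, which extracts this amount. Its posterior mean for the correlator has asymptotically the smallest worst-case error of all estimators. In contrast, for sharp peaks and precise data the hierarchical BR posterior misses the true correlator by about $\sqrt{N_\omega}$ standard deviations, whatever the hyperprior. Finally I obtain the exact error exponent of the real-time thermal correlator. Once $N_\tau\gtrsim0.86\log(1/\sigma)$, refining the time direction improves this exponent by less than 17%.

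## 1. Motivation

The in-medium masses, widths and transport properties needed to interpret heavy-ion collisions are encoded in spectral functions. Lattice QCD provides only their Euclidean transforms, at finitely many times and with finite precision. Rothkopf [1] treated this unfolding task with a hierarchical model based on the BR prior [2] and sampled its full posterior. He left two questions open. What is the information content of the correlators, and how should simulations be designed to raise it? And how can the analytic structure of the problem be expressed as a prior distribution?

Since then, smeared spectra have become accessible through linear methods [3] and positivity bounds [4, 5]. These tell us what follows from a given data set. The information content has been approached through singular values, both numerically [6] and in continuous Euclidean time [7]. There are upper bounds on the numerical rank of the form $\log M\,\log(1/\sigma)$ [8], and bounds on condition numbers [9]. To my knowledge, neither the information content at given lattice size and precision nor a prior that is provably optimal over all positive spectra has been obtained.

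This paper supplies both. Section 2 introduces a class of priors and an error bound valid at any lattice size. Section 3 computes the information content, shows that one of these priors is optimal, compares it with the model of [1], and draws the consequences for anisotropic lattices. All results are analytic.

## 2. Bayesian inference

We use lattice units and $M\ge3$ independent time slices $\tau_j=j-1$, $j=1,\dots,M$. The correlator is $D_j[\rho]=\int K_j\,d\rho$, with either the thermal or the NRQCD kernel:

$$
\begin{aligned}
\text{(Th)}\quad &K_j(\omega)=\frac{\cosh[(M-j)\omega]}{\cosh[(M-1)\omega]}, && N_\tau=1/T=2(M-1),\\
\text{(NR)}\quad &K_j(\omega)=e^{-(j-1)\omega}, && N_\tau=M .
\end{aligned}
$$

In (Th) the usual factor $\coth(\omega/2T)$ is absorbed into $\rho$. Case (NR) is the one treated in [1], with $\omega$ counted from the lower end of the frequency window. Let $\mathcal S$ be the set of positive measures on $[0,\infty]$ of mass at most one. Since $K_1=1$, this only fixes the normalization $D_1\le1$.

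The data are $y=D[\rho]+\xi$ with $\xi\sim N(0,C)$. We measure distances in standard deviations, $\|v\|^2=v^TC^{-1}v$, so that a prior $\Pi$ yields the posterior

$$\Pi(d\rho|y)\propto e^{-\|y-D[\rho]\|^2/2}\,\Pi(d\rho).$$

Posterior averages are written $\langle\cdot\rangle$ and noise averages $\mathbb E$.

I will judge a prior in two ways. The first is the mutual information $I(\Pi)$ between $\rho$ and $y$. Its supremum $I_{\max}$ over priors on $\mathcal S$ is the *information content* of the correlator. Choosing priors by this criterion goes back to Bernardo [10], and it has been studied numerically for sums of exponentials in [11]. The second is the error when the data come from an arbitrary fixed $\rho_0\in\mathcal S$.

For a set $J$ of $n$ slices, the values of $D_J=(D_j)_{j\in J}$ allowed by a positive spectral representation form a convex body $\mathcal B_J=\{D_J[\rho]:\rho\in\mathcal S\}\subset\mathbb R^n$. Let us call a prior on $\mathcal S$ **$J$-flat** if it makes $D_J$ uniform on $\mathcal B_J$. The distribution of $\rho$ at given $D_J$ is arbitrary and may carry domain knowledge. The likelihood always uses all $M$ slices.

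**Proposition 1.** *Let $C$ be any positive definite matrix. Suppose that an $M\times n$ matrix $R$, whose rows in $J$ form the identity, satisfies $\|D[\rho]-RD_J[\rho]\|\le\delta\le1$ on $\mathcal S$. Put $\eta=10\,\delta^{1/2}M^{1/4}$. Then for every $J$-flat prior and every $\rho_0\in\mathcal S$,*

$$\mathbb E\|\langle D\rangle-D[\rho_0]\|^2\le(\sqrt n+\eta)^2,\qquad \mathbb E\langle\|D-D[\rho_0]\|^2\rangle\le(\sqrt{2n}+\eta)^2.\tag{1}$$

*Proof.* Choose coordinates with $C=1$. Under the prior, $x=RD_J[\rho]$ is uniform on an $n$-dimensional convex body $\Omega$, which contains $x_0=RD_J[\rho_0]$. Consider first the idealized posterior $Q$ with likelihood $e^{-|y_0-x|^2/2}$, where $y_0=x_0+\xi$. For $Q$ we follow Hartigan [12].

By convexity, the field $(x-x_0)e^{-|y_0-x|^2/2}$ has non-negative flux out of $\Omega$. The divergence theorem gives

$$\langle|x-x_0|^2\rangle_Q\le n+\xi\cdot(\langle x\rangle_Q-x_0).$$

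Gaussian integration by parts shows that the last term has mean $v=\mathbb E\operatorname{tr}\operatorname{Cov}_Q(x)$. Subtracting the variance gives $\mathbb E|\langle x\rangle_Q-x_0|^2\le n$.

We now use two facts about a unit Gaussian restricted to a convex set [13]. Its covariance is at most $1$. Its quadratic Wasserstein distance $\mathcal W$ to any other law obeys $\mathcal W^2\le2\,\mathrm{KL}$, where KL is the entropy of that law relative to it. The first fact gives $v\le n$, hence $\mathbb E\langle|x-x_0|^2\rangle_Q\le2n$.

For the true posterior, $y-D[\rho]=y_0-x+e(\rho)$ with $|e|\le2\delta$. It is therefore proportional to $e^hQ$, where $-2\delta r-2\delta^2\le h\le2\delta r$ and $r=|y_0-x|$. By Jensen's inequality its entropy relative to $Q$ is at most $\langle h\rangle-\langle h\rangle_Q$. Passing to the laws of $x$ can only lower this entropy, and $\langle r\rangle\le\langle r\rangle_Q+\mathcal W$. Thus

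$$\mathcal W^2\le4\delta\,(2\langle r\rangle_Q+\mathcal W)+4\delta^2 .$$

Since $\mathbb E\langle r\rangle_Q\le\sqrt M+\sqrt{2n}$, we find $(\mathbb E\mathcal W^2)^{1/2}\le2\delta+6\delta^{1/2}M^{1/4}$. Replacing $x-x_0$ by $D-D[\rho_0]$ costs another $2\delta$. The triangle inequality yields (1). ∎

If $J$ contains all slices, then $\delta=0$ and the bounds are $M$ and $2M$. Our task is to find the smallest set $J$ that keeps $\delta$ small.

## 3. Applications to QCD

Write $L=\log(1/\sigma)$, and assume that the eigenvalues of $C$ lie between $\sigma^2M^{-2p}$ and $\sigma^2M^{2p}$ for a fixed $p\ge0$. This allows correlated and $\tau$-dependent errors. Implied constants depend only on $p$ unless stated otherwise.

### 3.1 Information content of lattice correlators

The two kernels can be treated together with the following dictionary.

| | $\varphi(u)$ | $s(u)$ | $[a_q,b_q]$ | $c$ |
|---|---|---|---|---|
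| (Th) | $\sin\frac{\pi u}2$ | $\sin\frac{\pi u}2$ | $[q,\,1]$ | $4/\pi^2$ |
| (NR) | $u$ | $2u\sqrt{1-u^2}$ | $[\sin\frac{\arcsin q}2,\ \cos\frac{\arcsin q}2]$ | $1/\pi$ |

For $u\in[0,1]$, the condition $s(u)\ge q$ is equivalent to $\varphi(u)\in[a_q,b_q]$. Let $\mathbf K(q)$ be the complete elliptic integral of modulus $q$, and $\mathbf K'(q)=\mathbf K(\sqrt{1-q^2})$. For $0<k\le1$ define

$$\kappa(k)=\pi c\int_0^k\frac{\mathbf K(a_q/b_q)}{b_q}\,dq,\qquad \nu(k)=c\int_0^k\frac{\mathbf K'(a_q/b_q)}{b_q}\,dq.\tag2$$

We will see that $\nu(1)=1$, and that $\kappa_*=\kappa(1)$ equals $8G/\pi$ for (Th) and $2\log(1+\sqrt2)$ for (NR). Here $G=0.9159\ldots$ is Catalan's constant. Let $k(\ell)$ solve $\kappa(k)=\min(\ell,\kappa_*)$, and put

$$F(\ell)=\nu(k(\ell)),\qquad \Phi(\ell)=\int_0^\ell F,\qquad n_{\rm eff}=M\,F(L/M).\tag3$$

The slices will be selected with density $f_k$:

$$f_k(u)=\frac2\pi\arcsin\min\Big(1,\frac k{s(u)}\Big),\qquad J_k=\Big\{j:\Big\lceil M\!\int_0^{j/M}\!\!f_k\Big\rceil>\Big\lceil M\!\int_0^{(j-1)/M}\!\!f_k\Big\rceil\Big\}.\tag4$$

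Note that $1\in J_k$. With the absolute constant $A$ of Lemma 3 below, set $A'=A+p+2$, $L_\pm=L\pm A'\log M$ and $J_\pm=J_{k(L_\pm/M)}$.

**Theorem 1.** *For $L\ge2A'\log M$,*

$$I_{\max}=M^2\,\Phi(L/M)\,\Big[1+O\Big(\frac{\log M}L\Big)\Big].\tag5$$

*The same formula holds for $I(\Pi)$ for every $J_+$-flat prior $\Pi$.*

For $\ell<\kappa_*$ the slope $F'=\mathbf K'/(\pi\mathbf K)$, evaluated at $a_k/b_k$, is decreasing. So $F$ is concave, which implies

$$n_{\rm eff}\ge\min(M,L/\kappa_*),\qquad M^2\Phi(L/M)\ge\tfrac12n_{\rm eff}L.\tag6$$

As $\ell\to0$ we have $F'=\frac2{\pi^2}\log\frac1\ell+O(1)$. Hence for $\log M\ll L\ll M$,

$$n_{\rm eff}\simeq\frac2{\pi^2}L\log\frac ML,\qquad I_{\max}\simeq\frac{L^2}{\pi^2}\log\frac ML.\tag7$$

At $L=\kappa_*M$ the lattice saturates and $n_{\rm eff}=M$. Both values of $\kappa_*$ are familiar from condition numbers of Hankel matrices, the second from the Hilbert matrix [14].

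The proof uses a constrained equilibrium problem. Such problems, and their solution by superposition, are due to Rakhmanov and Buyarov [15]. Beckermann and Gryson [16] developed the version for rational functions on discrete sets. Here we need explicit solutions with errors uniform in $k$, so I derive them directly. Put

$$g(z,w)=\log\Big|\frac{z+w}{z-w}\Big|,\qquad U_k(z)=\int_0^1g(z,\varphi(u))f_k(u)\,du .$$

**Lemma 1.** *On $z\ge0$ the potential $U_k$ increases up to $a_k$, equals $\kappa(k)$ on $[a_k,b_k]$, and decreases thereafter. Moreover*

$$\int_0^1f_k\,du=\nu(k),\qquad\int_0^1U_k(\varphi(u))f_k(u)\,du=2\int_0^k\kappa\,d\nu.\tag8$$

*Proof.* We have $f_k=\int_0^k\partial_qf_q\,dq$. In the variable $w=\varphi(u)$,

$$\partial_qf_q\,du=\frac{c\,dw}{\sqrt{(w^2-a_q^2)(b_q^2-w^2)}}\quad\text{on }[a_q,b_q],$$

and it vanishes elsewhere. This measure has mass $\nu'(q)$. Its potential $V_q$ is continuous and vanishes at $0$ and $\infty$. Since $\partial_zg=2w/(w^2-z^2)$, the substitution $w^2\to w$ turns $V_q'$ into the Hilbert transform of an arcsine law. Thus $V_q'=0$ inside the interval, while

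$$V_q'(z)=\pm\frac{\pi c}{\sqrt{(z^2-a_q^2)(z^2-b_q^2)}}\tag9$$

to its left ($+$) and right ($-$). Integrating from $0$ shows that the plateau value is $\kappa'(q)$.

The intervals shrink as $q$ grows, so $U_k=\int_0^kV_q\,dq$ has the stated shape. For $q<q'$ the mutual energy of the two measures is $\kappa'(q)\nu'(q')$, which gives (8). ∎

Since $f_1=1$, we get $\nu(1)=1$. The value of $\kappa_*$ follows from $\int_0^1\mathbf K=2G$ for (Th), and from the elementary integral $U_1(1/\sqrt2)$ for (NR). Also $|J_k|=\lceil M\nu(k)\rceil$.

**Lemma 2.** *Let $z_j=\varphi(j/M)$ and $S_i=\sum_{j\in J_k\setminus\{i\}}g(z_i,z_j)$. Uniformly in $k$ and $i$,*

$$S_i=MU_k(z_i)+O(\log M).$$

*Consequently $S_i\le M\kappa(k)+O(\log M)$ for all $i$, and $S_i=M\kappa(k)+O(\log M)$ for $i\notin J_k$.*

*Proof.* By (4), the number of points $j/M$, $j\in J_k$, in any interval differs by at most $2$ from the integral of $Mf_k$ over it. Let $h$ be unimodal with $0\le h\le H$. Integrating over its level sets gives

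$$\Big|\sum_{j\in J_k}h(j/M)-M\int_0^1hf_k\,du\Big|\le2H.\tag{10}$$

Because $|\varphi(u)-\varphi(u')|\ge|u-u'|^2$, the unimodal function $g(z_i,\varphi(u))$ is at most $\log(2/|u-i/M|^2)$. Truncate it at $H=\log(2M^2)$. This leaves the terms $j\ne i$ unchanged and alters $MU_k(z_i)$ by at most $4$. Now (10) gives the first claim, and Lemma 1 gives the upper bound.

If $i\notin J_k$, then $f_k<1$ somewhere in $[(i-1)/M,i/M]$. At that point $U_k\circ\varphi=\kappa(k)$. Next write

$$g(\varphi(u),\varphi(u'))=\chi(u+u')-\chi(u-u'),$$

where $\chi(u)=\log|\tan\frac{\pi u}4|$ for (Th) and $\chi(u)=\log|u|$ for (NR). A shift by at most $1/M$ changes $\chi$ by $O(M^{-1}\log M)$ in $L^1[-2,2]$. As $0\le f_k\le1$, it follows that $MU_k(z_i)=M\kappa(k)+O(\log M)$. ∎

To connect this with correlators, introduce the measure

$$d\lambda=\frac{\cosh^2[(M-1)\omega]}{\cosh(2M\omega)}\,d\omega\quad\text{(Th)},\qquad d\lambda=e^{-2\omega}d\omega\quad\text{(NR)}.$$

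Using $\int_0^\infty\frac{\cosh a\omega}{\cosh b\omega}d\omega=\frac\pi{2b}\sec\frac{\pi a}{2b}$ for $|\mathrm{Re}\,a|<b$, both Gram matrices take Cauchy form:

$$\Gamma_{ij}=\int K_iK_j\,d\lambda=\frac{d_id_j}{z_i+z_j},\qquad d_j^2=\frac{\pi(1+z_j)}{4M}\ \ \text{(Th)},\qquad d_j^2=\frac1M\ \ \text{(NR)}.\tag{11}$$

Here $1/(2M)\le\Gamma_{jj}\le1$. In particular $\lambda$ has mass $\Gamma_{11}\le1$. For $J=J_k$, Cauchy's determinant formula gives

$$\det\Gamma_J=\prod_{j\in J}\Gamma_{jj}\,e^{-S_j},\qquad \operatorname{dist}_{L^2(\lambda)}\big(K_i,\operatorname{span}\{K_j\}_{j\in J\setminus\{i\}}\big)=\Gamma_{ii}^{1/2}e^{-S_i}.\tag{12}$$

**Lemma 3.** *There is an absolute constant $A$ such that, for $J=J_k$ and $\epsilon=e^{-M\kappa(k)}$:*

*(a) every $K_i$ lies within uniform distance $M^A\epsilon$ of $\operatorname{span}\{K_j\}_{j\in J}$;*

*(b) $D[\mathcal S]$ contains a $|J|$-dimensional Euclidean ball of radius $M^{-A}\epsilon$;*

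*(c) $\log\operatorname{vol}\mathcal B_J\ge-M^2\int_0^k\kappa\,d\nu-A|J|\log M$.*

*Proof.* Let $h$ be a linear combination of $K_1,\dots,K_M$, and put $x=e^{-\omega}$. Then $h=P(x)/(1+x^{N_\tau})$ for (Th) and $h=P(x)$ for (NR), where $P$ is a polynomial of degree at most $2M$. In both cases $\int h^2d\lambda\ge\frac14\int_0^1P^2x\,dx$. Markov's inequality $|P'|\le8M^2\max|P|$ on $[0,1]$ shows that $|P|\ge\frac12\max|P|$ on an interval of length $1/(16M^2)$. Hence

$$\sup|h|\le100M^2\|h\|_{L^2(\lambda)}.\tag{13}$$

Part (a) follows from (12), (13) and Lemma 2.

For $v\in\mathbb R^J$ put $h_v=\sum_{j\in J}(\Gamma_J^{-1}v)_jK_j$, so that $D_J[h_v\lambda]=v$. By (13),

$$(\tfrac12+h_v)\lambda\in\mathcal S\quad\text{whenever}\quad v^T\Gamma_J^{-1}v\le(200M^2)^{-2}.\tag{14}$$

The diagonal entries of $\Gamma_J^{-1}$ are the inverse squares of the distances in (12). Lemma 2 therefore gives $\operatorname{tr}\Gamma_J^{-1}\le M^{O(1)}\epsilon^{-2}$, so (14) holds for $|v|\le M^{-A}\epsilon$. The linear map $v\mapsto D[h_v\lambda]$ does not decrease Euclidean length. This proves (b).

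The ellipsoid (14) has log-volume $\frac12\log\det\Gamma_J-O(|J|\log M)$. Apply Lemma 2, then (10) to $U_k\circ\varphi$, and finally (8):

$$\sum_{j\in J}S_j=2M^2\int_0^k\kappa\,d\nu+O(M\kappa(k)+|J|\log M).$$

Concavity of $F$ gives $M\kappa(k)\le\kappa_*|J|$. With (12) this proves (c). ∎

*Proof of Theorem 1.* Fix $l>0$ and integrate the approximations of Lemma 3(a) against $\rho$. For $J=J_{k(l/M)}$ we obtain a matrix $R$, with the identity in its rows $J$, such that

$$\|D[\rho]-RD_J[\rho]\|\le M^{A+p+1/2}e^{L-l}=M^{-3/2}e^{L_+-l}\quad\text{on }\mathcal S.\tag{15}$$

For $l\ge\kappa_*M$ all slices are selected and the left side is zero. Put $n=|J_+|$. Concavity and (6) give $n=O(n_{\rm eff})$.

*Upper bound.* For any prior, let $s_i^2$ be the eigenvalues of the covariance of $C^{-1/2}D$. Gaussians maximize entropy at fixed covariance, so $I(\Pi)\le\frac12\sum_i\log(1+s_i^2)$.

Since $|D_j|\le1$, every $s_i$ is at most $e^{L_+}$. By (15) and the min-max principle, at most $\lceil MF(l/M)\rceil$ of them exceed $e^{L_+-l}$, and all but $n$ are at most $M^{-3/2}$. Therefore

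$$I(\Pi)\le\int_0^{L_+}\lceil MF(l/M)\rceil\,dl+n+1\le M^2\Phi(L/M)+O(n_{\rm eff}\log M).$$

In the last step the rounding costs at most $\min(L_+,\kappa_*M)=O(n_{\rm eff})$.

*Lower bound.* Let $\Pi$ be $J_+$-flat and $k=k(L_+/M)$. Discarding the data outside $J_+$ cannot increase the information. The remaining data have differential entropy at least $\log\operatorname{vol}\mathcal B_{J_+}$, and their noise has entropy at most $-nL+O(n\log M)$. Lemma 3(c) gives

$$I(\Pi)\ge M\nu(k)L_+-M^2\int_0^k\kappa\,d\nu-O(n\log M)=M^2\Phi(L_+/M)-O(n\log M),$$

where we integrated by parts. As $\Phi$ is increasing, the two bounds and (6) yield (5). ∎

### 3.2 Spectral function unfolding with an optimal prior

The same priors are optimal by our second criterion.

**Theorem 2.** *Let $M\to\infty$ and $L/\log M\to\infty$. For every $J_+$-flat prior, uniformly in $\rho_0\in\mathcal S$,*

$$\mathbb E\|\langle D\rangle-D[\rho_0]\|^2\le(1+o(1))\,n_{\rm eff},\qquad\mathbb E\langle\|D-D[\rho_0]\|^2\rangle\le(2+o(1))\,n_{\rm eff}.$$

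*Every estimator $\hat D(y)$, Bayesian or not, satisfies*

$$\sup_{\rho_0\in\mathcal S}\mathbb E\|\hat D-D[\rho_0]\|^2\ge(1-o(1))\,n_{\rm eff}.$$

*Proof.* By concavity of $F$ and (6), $|J_\pm|=(1+o(1))n_{\rm eff}$. Equation (15) with $l=L_+$ gives $\delta\le M^{-3/2}$, so Proposition 1 yields the upper bounds.

Apply Lemma 3(b) to $J_-$. In the norm $\|\cdot\|$, the set $D[\mathcal S]$ contains a $|J_-|$-dimensional ball of radius $M^2$, hence a cube of half-side $M^{3/2}$. The van Trees inequality [17] bounds the Bayes risk for a unit Gaussian mean from below by $(1+\mathcal I)^{-1}$, where $\mathcal I$ is the Fisher information of the prior. Independent $\cos^2$ densities on the edges of the cube have $\mathcal I=\pi^2/M^3$. The worst-case risk is thus at least $|J_-|/(1+\pi^2/M^3)$. ∎

A linear projection of the data could also reach the risk $n_{\rm eff}$, but it need not correspond to a positive spectrum. Positivity lets us transfer the bound to every smeared spectral function at once. For a bounded linear observable $X$, let

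$$\Delta_X=\sup\{|X[\rho]-X[\rho_0]|:\rho\in\mathcal S,\ \|D[\rho]-D[\rho_0]\|\le1\}.$$

This is the extent of the $\Delta\chi^2=1$ positivity band of [5] around noise-free data. Moving along the segment from $\rho_0$ to $\rho$ shows that every posterior sample obeys

$$|X[\rho]-X[\rho_0]|\le\max(1,\|D[\rho]-D[\rho_0]\|)\,\Delta_X\quad\text{for all }X .$$

Let me now give an explicit $J$-flat prior. If $1\in J$, a nonzero combination of the $n$ functions $K_j$, $j\in J$, has at most $n-1$ zeros on $[0,\infty]$. For finite $\omega$ this is Descartes' rule for exponential sums, combined with evenness in case (Th). A zero at $\infty$ removes the term $K_1$ and thus one finite zero. The $K_j$ therefore form a Chebyshev system.

For such a system with $n=2r$, measures with exactly $r$ atoms in the open interval correspond bijectively to interior points of the moment cone [18, Ch. II]. A change of variables then shows that

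$$\rho=\sum_{l=1}^rw_l\,\delta_{\omega_l},\qquad p(w,\omega)\propto\prod_{l=1}^rw_l\;\Big|\det\big[K_j(\omega_l),\ \partial_\omega K_j(\omega_l)\big]_{j\in J,\ l\le r}\Big|,\tag{16}$$

on $0<\omega_1<\dots<\omega_r$, $w_l>0$, $\sum w_l<1$, is $J$-flat. For $n=2r+1$ one adds a pole of free weight at $\omega=0$ and the column $K_j(0)$.

The density (16) is the Jeffreys prior of a pole fit to the selected slices. Uniform laws on ordinary moment spaces were studied in [19]. The new ingredient is the selection (4), which fixes the number of poles at about $n_{\rm eff}/2$. These poles act as quadrature nodes and need not be physical states.

Compare this with the hierarchical model of [1]. There the weights $w_l$ of $N_\omega$ fixed bins are independent $\mathrm{Gamma}[\alpha+1,\alpha/m_l]$ variables, and $\alpha>0$ has a hyperprior. In stochastic analytic continuation, fits are known to deteriorate as bins are added [20]. The following bound shows that the BR model shares this defect and that no hyperprior removes it.

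**Theorem 3.** *Fix the lattice, the frequency grid and the default model $m_l>0$. Let $\rho_0$ occupy $N_p<N_\omega$ bins, with $2N_p+1\le M$. There is a $\sigma_0>0$, independent of the hyperprior, with the following property. If $C_{jj}\le\sigma_0^2$ for $j\le2N_p+1$, then for every noise realization and $0<v\le\frac12\sqrt{N_\omega}$,*

$$\Pi_{\rm BR}\big(\|D-D[\rho_0]\|\le\sqrt{N_\omega}-v\ \big|\ y\big)\le e^{-v(v-\|\xi\|)}.\tag{17}$$

*Proof.* Let $w^0$ be the true weights. For $w\ge0$, the vector $w-w^0$ has at most $2N_p$ sign changes. A nonzero signed measure annihilating a Chebyshev system of $2N_p+1$ functions has at least $2N_p+1$ sign changes [18]. So the first $2N_p+1$ slices determine $w^0$ among non-negative weights.

Call the event in (17) $E$. On $E$ these slices are within $\sigma_0\sqrt{N_\omega}$ of their true values. By compactness, $\max_l|w_l-w_l^0|\le\varepsilon$ on $E$, where $\varepsilon\to0$ as $\sigma_0\to0$.

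Put $\theta=v/\sqrt{N_\omega}$ and $\Lambda=1/(1-\theta)\le2$. Dilate $E$ by $w'=w^0+\Lambda(w-w^0)$, which preserves positivity for small $\varepsilon$. At fixed $\alpha$, the prior density is multiplied by $e^{\alpha\Xi}$, with

$$\Xi=\sum_l\Big[\log\frac{w_l'}{w_l}-\frac{w_l'-w_l}{m_l}\Big]\ge(N_\omega-N_p)\log\Lambda-c_0(\Lambda-1)\varepsilon .$$

The constant $c_0$ depends only on $m$ and $w^0$. Since $\log\Lambda\ge(\Lambda-1)/2$, we have $\Xi\ge0$ for small $\sigma_0$. The prior density thus does not decrease, for any $\alpha$.

The Jacobian of the dilation is $\Lambda^{N_\omega}\ge e^{N_\omega(\theta+\theta^2/2)}$. The likelihood is multiplied by at least $e^{-N_\omega(\theta-\theta^2/2)-v\|\xi\|}$. The image of $E$ therefore has posterior probability at least $e^{v^2-v\|\xi\|}\,\Pi_{\rm BR}(E|y)$, and this cannot exceed one. ∎

Take the sizes $M=32$ and $N_\omega=1000$ used in [1], and a typical noise vector with $\|\xi\|\le5.7$. Under the hypotheses of Theorem 3, $v=7$ shows that more than 99.9% of the BR posterior has $\|D-D[\rho_0]\|^2>600$. With the prior (16) on all 32 slices, the same quantity averages at most $64$, for every spectrum in $\mathcal S$ and every covariance. Theorem 3 concerns posterior samples for sharp peaks and small noise. It makes no claim about the MAP estimate or about the particular data set of [1].

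### 3.3 Real-time correlators and anisotropic lattices

By (7), the information keeps growing as the time direction is refined. For (Th) and $M\gg L$, however, the density of selected slices is $Mf_k(u)\simeq L/[\pi\sin(\pi u/2)]$ at fixed $u\simeq2T\tau$. This no longer depends on $M$, so the additional slices sit at short distances.

To see what this means for dynamics, consider the two-sided thermal Wightman function

$$W(t)=\int\frac{\cos\omega t}{\cosh(\omega/2T)}\,d\rho .$$

Define $\psi\in(0,\pi/2)$ by $\sin\psi=1/\cosh(\pi Tt)$, and put

$$\gamma(k,t)=\frac4\pi\int_0^\psi\frac{\arcsin(k\sin\theta)}{\sin\theta}\,d\theta.\tag{18}$$

**Theorem 4.** *In case (Th), fix $Tt>0$ and let $k=k(L/M)$. The smallest worst-case root mean square error with which $W(t)$ can be estimated over $\mathcal S$ is*

$$\exp[-M\gamma(k,t)+O(\log M)].$$

*The posterior mean of every $J_+$-flat prior attains it. The implied constant depends on $p$ and $Tt$.*

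*Proof.* Put $z_t=\cosh(\pi Tt)>1$. Integrate (9) from $\infty$ to $z_t$ with $z=1/\sin\theta$, and then over $q$. This gives $U_k(z_t)=\gamma(k,t)$.

*Upper bound.* For $\rho,\rho_0\in\mathcal S$, the difference of the correlators is analytic and bounded by $2$ in $0<\mathrm{Re}\,\tau<1/T$. It is symmetric under $\tau\to1/T-\tau$. It therefore defines an analytic function $H(z)$ of $z=\sin(\pi T\tau)$ on the right half-plane, with $|H|\le2$. The value $H(z_t)$ is the difference of the $W(t)$.

The times $\tau=1,\dots,M-1$ map to $\zeta_j=\varphi(j/(M-1))$. Select nodes by (4), with $M-1$ in place of $M$. Let $B(z)=\prod_j\frac{z-\zeta_j}{z+\zeta_j}$ run over these nodes, and let $B_j$ omit the $j$-th factor. Lemma 2 and $M\kappa(k)\le L$ give

$$Z=\sum_j\Big|\frac{H(\zeta_j)}{B_j(\zeta_j)}\Big|\le M^{O(1)}\|D[\rho]-D[\rho_0]\|.$$

The function $H-\sum_jH(\zeta_j)B_j/B_j(\zeta_j)$ vanishes at the nodes and is bounded by $2+Z$. By the Schwarz lemma it is bounded by $(2+Z)|B|$. Equation (10) shows that $|B(z_t)|$ and all $|B_j(z_t)|$ equal $e^{-M\gamma+O(1)}$. Hence

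$$|H(z_t)|\le M^{O(1)}e^{-M\gamma}\,\big(1+\|D[\rho]-D[\rho_0]\|\big).$$

Now average over the posterior and use (1).

*Lower bound.* Formula (11) extends to the kernel $K_t(\omega)=\cos(\omega t)/\cosh[(M-1)\omega]$, with node $\cosh(\pi t/2M)=z_t+O(1/M)$. By Cauchy's formula and (10), the $L^2(\lambda)$ distance of $K_t$ from $\operatorname{span}\{K_j\}_{j\in J_k}$ is $e^{-M\gamma+O(\log M)}$.

Let $h$ be the unit vector along the component of $K_t$ orthogonal to that span, with positive and negative parts $h_\pm$. The measures $\rho_\pm=M^{-A'}h_\pm\lambda$ belong to $\mathcal S$, and their values of $W(t)$ differ by $e^{-M\gamma+O(\log M)}$. Their correlators coincide if $k=1$. Otherwise $M\kappa(k)=L$, and Lemma 3(a) gives $\|D[\rho_+]-D[\rho_-]\|\le1$.

The two data distributions thus have total variation distance at most $1/2$. For one of the two spectra, any estimator errs by at least half the difference with probability at least $1/4$. ∎

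There are two regimes, separated by $L=\kappa_*M\simeq(4G/\pi)N_\tau$.

- **Too few slices, $L\ge\kappa_*M$.** Here $k=1$ and the exponent is independent of $\sigma$. It grows in proportion to $N_\tau$, so an anisotropic lattice helps while more statistics does not.
- **Enough slices, $L\le\kappa_*M$.** Here $M\gamma=L\gamma/\kappa$, where $\kappa$ is (18) at $\psi=\pi/2$. The integrand increases with $\theta$ and is at least $k$. Also $\kappa(k)\le k\kappa_*$ by convexity. Therefore

$$\frac\pi{4G}\cdot\frac{2\psi}\pi L\ \le\ M\gamma\ \le\ \frac{2\psi}\pi L,\qquad\frac\pi{4G}=0.857\ldots\tag{19}$$

The upper value is approached for $N_\tau\gg L$, with relative correction $O(L^2/N_\tau^2)$. It corresponds to the error $\sigma^{2\psi/\pi}$, the harmonic-measure law for continuous data in a strip [21]. Any refinement beyond $N_\tau\simeq0.86L$ thus gains at most a factor $4G/\pi<1.17$ in the exponent. This quantifies the observation in [1] that the continuum limit does not cure the finite Euclidean extent.

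## 4. Conclusion

The information content of a lattice correlator is $M^2\Phi(L/M)$ to leading order, and it is carried by $n_{\rm eff}=MF(L/M)$ explicitly known time slices. A prior that is uniform on the values which positivity allows for these slices extracts all of it. The same prior attains the minimax constant for the Euclidean correlator and the optimal exponent for the real-time correlator. Its pole form (16) has about $n_{\rm eff}$ parameters and avoids the $N_\omega$-dependent bias of the hierarchical BR model.

For simulation design, temporal refinement pays until $N_\tau$ is of order $\log(1/\sigma)$. Beyond that point, a substantial gain in the real-time exponent has to come from noise reduction, for example through multilevel algorithms.

Theorems 1, 2 and 4 are sharp for $\log(1/\sigma)\gg\log M$, with known Gaussian noise of polynomially bounded condition number. At present-day precision the $O(\log M)$ terms need not be small. Proposition 1 holds without these restrictions on $M$, $\sigma$ and the conditioning of $C$, so it can be used to choose $J$ for a measured covariance. The sampling efficiency of (16) and the frequentist coverage of its credible intervals remain to be studied.
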